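# Lifting cohoms to the coalgebras of a Hopf comonad

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Chikhladze, Lack and Street characterized the Hopf monoidal comonads on a coclosed monoidale, in an autonomous monoidal bicategory, as those for which the coclosed structure lifts to the Eilenberg-Moore object. We give a short proof of their theorem. It takes place in the hom categories, and its tools are cofree coalgebras and the Yoneda Lemma.

## 1. Introduction

Modules over a bialgebra can be tensored. When there is an antipode, the linear maps between two modules also form a module, which is their internal hom. Bruguières, Lack and Virelizier [1, Theorem 3.6] explained this in terms of monads. The internal homs of a closed monoidal category lift to the algebras for an opmonoidal monad exactly when the fusion operators are invertible. Chikhladze, Lack and Street [2, Theorem 4.3] proved the corresponding theorem for a monoidal comonad $g$ on a coclosed monoidale $E$ in a right autonomous monoidal bicategory. That theorem is our subject.

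The proof in [2] begins by extending invertibility of fusion from cofree coalgebras to all coalgebras, using a $3\times3$ diagram of absolute equalizers. It then transposes fusion across the duality, obtaining a morphism from $g$ to a second comonad on $(E^g)^\circ\otimes E$, and applies doctrinal adjunction [3] in the bicategory of comonads. A pasting calculation identifies the morphism induced on Eilenberg-Moore objects with the transposed multiplication of $E^g$. Strong coclosedness and the converse each have a further argument.

We transpose only the definition of coclosedness, which becomes a universal property of 2-cells between morphisms into $E$. Then $g$ is the only comonad in sight. Neither the bicategory of comonads nor the preservation of Eilenberg-Moore objects by tensoring is needed, and there is no induced morphism to identify. The Yoneda Lemma replaces the equalizers. Finally, we describe fusion as the unique coalgebra morphism over a counit. This one description gives strong coclosedness, the converse, and both axioms for the lifted coaction.

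Several ingredients have earlier sources. For monads on categories, Proposition 4.2 is Theorem 2.15 of [1], and the cancellation principle in its proof corresponds to Lemma 2.19 there, which rests on a split fork. Proposition 4.3 is a pointwise form of the classical lifting of adjoints [3, 4], and its coaction is dual to the action in [2, Example 4.5]. The closest later results are two creation theorems. Nikolić and Street [5] show that left extensions are created in the coalgebras for a Hopf comonad on a bicategory. Street [6] lifts internal homs in enriched categories by means of split equalizers and Beck's theorem. The description of adjoints by absolute liftings, behind Lemma 3.2, comes from Street and Walters [7]. None of these results is assumed below.

Sections 2 and 3 set up coalgebras and cohoms. The theorem is proved in Section 4, and Section 5 records what the proof gives without duals.

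## 2. The categories of coalgebras

Let $\mathcal M$ be a monoidal bicategory [8]. As coherence permits [9], we suppress the constraints of composition and of the pseudofunctor $\otimes$. Juxtaposition denotes composition of morphisms and whiskering, $\circ$ denotes vertical composition, and $[k,f]$ is the set of 2-cells $k\Rightarrow f$. An adjunction $w\dashv w^*$ with unit $\eta$ gives the usual bijections, natural in $k$ and $f$:

$$[k\,w^*,f]\;\cong\;[k,f\,w],\qquad \sigma\mapsto \sigma w\circ k\eta . \tag{2.1}$$

Let $E$ be a monoidale (that is, a pseudomonoid) with multiplication $p:E\otimes E\to E$. For $x:X\to E$ and $y:Y\to E$, put

$$x\bullet y=p(x\otimes y):X\otimes Y\to E,$$

and use the same notation for 2-cells. Thus $(x\bullet y)(a\otimes s)=xa\bullet ys$.

Let $(g,\delta,\varepsilon)$ be a comonad on $E$. A *coalgebra* with domain $X$ is a morphism $x:X\to E$ with a *coaction* $\xi:x\Rightarrow gx$, satisfying $\varepsilon x\circ\xi=1$ and $\delta x\circ\xi=g\xi\circ\xi$. These are the coalgebras for the ordinary comonad $\mathcal M(X,g)$, and we write $[x,x']^g$ for the set of coalgebra morphisms. The coalgebra $(gy,\delta y)$ is cofree on $y$. That is, each $\sigma:x\Rightarrow y$ equals $\varepsilon y\circ\sigma'$ for a unique coalgebra morphism $\sigma':x\Rightarrow gy$, namely $\sigma'=g\sigma\circ\xi$.

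An *Eilenberg-Moore object* [10] for $g$ is a coalgebra $(u,\gamma)$, with domain $E^g$, such that $a\mapsto(ua,\gamma a)$ is an equivalence from $\mathcal M(X,E^g)$ to the category of coalgebras with domain $X$, for every $X$. In particular, a 2-cell $\sigma$ is invertible if $u\sigma$ is. The cofree coalgebra $(g,\delta)$ corresponds to a right adjoint $u^*$ of $u$. On replacing $g$ by an isomorphic comonad, we may suppose that $uu^*=g$, that $\gamma u^*=\delta$, and that the counit is $\varepsilon$.

Now let $g$ be a *monoidal comonad*, meaning that $g$ is a monoidal morphism and $\delta,\varepsilon$ are monoidal 2-cells. Write $\phi:p(g\otimes g)\Rightarrow gp$ for its binary constraint. If $(x,\xi)$ and $(y,\upsilon)$ are coalgebras, then so is $x\bullet y$, with coaction

$$\phi(x\otimes y)\circ(\xi\bullet\upsilon). \tag{2.2}$$

The multiplication $q$ of the monoidale $E^g$ is, by definition, the morphism corresponding to the coalgebra $u\bullet u$. It comes with an isomorphism of coalgebras

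$$\psi:uq\Rightarrow u\bullet u,$$

which is the binary constraint of $u$. The units and associativity constraints of $E$ and $E^g$ will play no part.

## 3. Coclosed monoidales

Suppose $\mathcal M$ is *right autonomous*. Then each object $X$ has a right dual $X^\circ$, giving equivalences

$$\mathcal M(X\otimes Y,Z)\simeq\mathcal M(Y,X^\circ\otimes Z),\qquad k\mapsto\hat k,$$

pseudonatural in $Y$ and $Z$. In the terminology of [2], the monoidale $E$ is *right coclosed* when $\hat p:E\to E^\circ\otimes E$ has a left adjoint. The morphism $u$ is *strong right coclosed* when the mate

$$\psi^r:q(1\otimes u^*)\Rightarrow u^*p(u\otimes1)$$

of $\psi$ is invertible. This mate is determined by the equation

$$\varepsilon(u\bullet1)\circ u\psi^r=(u\bullet\varepsilon)\circ\psi(1\otimes u^*). \tag{3.1}$$

**Definition 3.1.** Let $x:X\to E$ and $z:X\otimes Y\to E$. A *cohom of $z$ by $x$* is a morphism $h:Y\to E$ with a 2-cell $\iota:z\Rightarrow x\bullet h$ such that, for all $s:Z\to Y$ and $y:Z\to E$, the following function is bijective:

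$$[hs,y]\longrightarrow[z(1\otimes s),\,x\bullet y],\qquad \tau\mapsto\overline\tau=(x\bullet\tau)\circ\iota(1\otimes s).$$

**Lemma 3.2.** *Let $E$ be any monoidale in $\mathcal M$.*

(a) *$E$ is right coclosed if and only if every $z:E\otimes Y\to E$ has a cohom by $1_E$.*

(b) *If all these cohoms exist and $x:X\to E$ has a right adjoint, then every $z:X\otimes Y\to E$ has a cohom by $x$.*

*Proof.* (a) Transposition takes $1_E\bullet y$ to $\hat py$ and $z(1\otimes s)$ to $\hat zs$. So a cohom of $z$ by $1_E$ amounts to a 2-cell $\iota:\hat z\Rightarrow\hat ph$ for which $\tau\mapsto\hat p\tau\circ\iota s$ is always a bijection $[hs,y]\to[\hat zs,\hat py]$. If $l\dashv\hat p$, take $h=l\hat z$ and obtain $\iota$ from the unit.

Conversely, choose $z$ with $\hat z\cong1$, so that $\iota:1\Rightarrow\hat ph$. The bijection for $s=\hat p$ and $y=1$ provides $\beta:h\hat p\Rightarrow1$ with $\hat p\beta\circ\iota\hat p=1$. Also $\beta h\circ h\iota=1_h$, since the bijection for $s=1$ sends both sides to $\iota$. Hence $h\dashv\hat p$.

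(b) Let $x\dashv x^*$ have unit $\eta$, and let $(h,\iota_0)$ be a cohom of $z(x^*\otimes1)$ by $1_E$. By (2.1) for $x\otimes1\dashv x^*\otimes1$, we have

$$[hs,y]\cong[z(x^*\otimes s),1_E\bullet y]\cong[z(1\otimes s),x\bullet y].$$

The composite is $\tau\mapsto\overline\tau$ for $\iota=\iota_0(x\otimes1)\circ z(\eta\otimes1)$. $\square$

## 4. Hopf comonads

For a coalgebra $(x,\xi)$ and any $y:Y\to E$, the *fusion 2-cell* is

$$\theta_{x,y}=\phi(x\otimes y)\circ(\xi\bullet gy):\;x\bullet gy\Rightarrow g(x\bullet y).$$

It is natural in $y$ and satisfies $\theta_{x,y}(a\otimes s)=\theta_{xa,ys}$. When $(y,\upsilon)$ is a coalgebra, the coaction (2.2) of $x\bullet y$ is $\theta_{x,y}\circ(x\bullet\upsilon)$.

**Definition 4.1** [2]. The monoidal comonad $g$ is *right Hopf* when $\theta_{g,1}=\phi(g\otimes1)\circ p(\delta\otimes1_g)$ is invertible.

The basic observation is that *$\theta_{x,y}$ is the unique coalgebra morphism $x\bullet gy\Rightarrow g(x\bullet y)$ satisfying*

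$$\varepsilon(x\bullet y)\circ\theta_{x,y}=x\bullet\varepsilon y. \tag{4.1}$$

Indeed, by cofreeness there is exactly one such morphism, and it is

$$g(x\bullet\varepsilon y)\circ\theta_{x,gy}\circ(x\bullet\delta y)=\theta_{x,y}\circ\big(x\bullet(g\varepsilon y\circ\delta y)\big)=\theta_{x,y}.$$

**Proposition 4.2.** *The following are equivalent:*

(i) *$g$ is right Hopf;*

(ii) *$\theta_{u,1}$ is invertible;*

(iii) *$u$ is strong right coclosed.*

*Proof.* Put $w=u\otimes1_E$ and $w^*=u^*\otimes1_E$. Then $\theta_{u,1}w^*=\theta_{g,1}$, so (ii) implies (i). If (i) holds, then naturality of (2.1) shows that $[\theta_{u,1},fw]$ is bijective for every $f:E\otimes E\to E$. The domain $p(1\otimes g)w$ and the codomain $gpw$ of $\theta_{u,1}$ are themselves of the form $fw$. The Yoneda Lemma, in the full subcategory of such morphisms, gives (ii).

Next, $u\psi^r$ and $\theta_{u,1}\circ\psi(1\otimes u^*)$ are coalgebra morphisms into the cofree coalgebra $g(u\bullet1)$. By (3.1) and (4.1) they have the same composite with the counit, so they are equal. Since $\psi$ is invertible and $u$ reflects invertibility, (ii) and (iii) are equivalent. $\square$

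**Proposition 4.3.** *Let $(x,\xi)$ and $(z,\zeta)$ be coalgebras, with $\theta_{x,1}$ invertible, and let $(h,\iota)$ be a cohom of $z$ by $x$. Then $h$ has a coaction for which the bijections $\tau\mapsto\overline\tau$ restrict to bijections*

$$[hs,y]^g\cong[z(1\otimes s),\,x\bullet y]^g$$

*for all $s$ and all coalgebras $(y,\upsilon)$. In particular, $\iota=\overline{1_h}$ is a coalgebra morphism.*

*Proof.* Write $\theta_y$ for the invertible 2-cell $\theta_{x,y}=\theta_{x,1}(1\otimes y)$. Define $\chi:h\Rightarrow gh$ by

$$\overline\chi=\Big(z\overset{\zeta}{\Longrightarrow}gz\overset{g\iota}{\Longrightarrow}g(x\bullet h)\overset{\theta_h^{-1}}{\Longrightarrow}x\bullet gh\Big). \tag{4.2}$$

For a coalgebra $(y,\upsilon)$ and any $\tau:hs\Rightarrow y$, naturality of $\theta$ and (4.2) give

$$\theta_y\circ\overline{g\tau\circ\chi s}=g(x\bullet\tau)\circ(\theta_h\circ\overline\chi)(1\otimes s)=g\overline\tau\circ\zeta(1\otimes s),$$

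while

$$\theta_y\circ\overline{\upsilon\circ\tau}=\theta_y\circ(x\bullet\upsilon)\circ\overline\tau .$$

Equality of the right-hand sides says that $\overline\tau$ is a coalgebra morphism. Therefore

$$\upsilon\circ\tau=g\tau\circ\chi s\quad\Longleftrightarrow\quad\overline\tau\text{ is a coalgebra morphism.} \tag{4.3}$$

This is the assertion, once $\chi$ is known to be a coaction.

Each of the three arrows in (4.2) is a coalgebra morphism, the middle two objects being cofree. So (4.3), with $s=1$, $(y,\upsilon)=(gh,\delta h)$ and $\tau=\chi$, gives $\delta h\circ\chi=g\chi\circ\chi$. By (4.1),

$$\overline{\varepsilon h\circ\chi}=(x\bullet\varepsilon h)\circ\overline\chi=\varepsilon(x\bullet h)\circ g\iota\circ\zeta=\iota=\overline{1_h},$$

so $\varepsilon h\circ\chi=1_h$. $\square$

**Theorem 4.4** (Chikhladze-Lack-Street). *Let $\mathcal M$ be a right autonomous monoidal bicategory with Eilenberg-Moore objects for comonads, and let $g$ be a monoidal comonad on a right coclosed monoidale $E$ in $\mathcal M$. Then $g$ is right Hopf precisely when $E^g$ is a right coclosed monoidale and $u:E^g\to E$ is strong right coclosed.*

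*Proof.* By Proposition 4.2, it remains only to show that $E^g$ is right coclosed when $\theta_{u,1}$ is invertible. By Lemma 3.2(a), we must find a cohom by $1_{E^g}$ of each $c:E^g\otimes Y\to E^g$.

Lemma 3.2 provides a cohom $(h,\iota)$ of $uc$ by $u$. Proposition 4.3 makes $h$ a coalgebra and $\iota$ a coalgebra morphism. After replacing $h$ by an isomorphic coalgebra, we have $h=ub$ for some $b:Y\to E^g$, and $\iota=\psi(1\otimes b)\circ u\iota'$ for a unique $\iota':c\Rightarrow q(1\otimes b)$.

For $s:Z\to Y$ and $a:Z\to E^g$, there are bijections

$$[bs,a]\;\cong\;[hs,ua]^g\;\cong\;[uc(1\otimes s),\,u\bullet ua]^g\;\cong\;[c(1\otimes s),\,q(1\otimes a)].$$

The middle one is Proposition 4.3. The outer ones come from the universal property of $E^g$, together with the isomorphism $\psi(1\otimes a)$. Their composite sends $\tau$ to $q(1\otimes\tau)\circ\iota'(1\otimes s)$, because

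$$\psi(1\otimes a)\circ uq(1\otimes\tau)\circ u\iota'(1\otimes s)=(u\bullet u\tau)\circ\iota(1\otimes s)=\overline{u\tau}.$$

Thus $(b,\iota')$ is the required cohom. $\square$

## 5. Monoidal bicategories without duals

Duals were used only in Lemma 3.2(a). If the condition there is taken as the definition of right coclosed, then Theorem 4.4 holds in every monoidal bicategory, with the same proof, provided the single Eilenberg-Moore object $E^g$ exists. Moreover, every coalgebra $x$ is isomorphic to some $ua$, and $\theta_{ua,1}=\theta_{u,1}(a\otimes1)$. So, for right Hopf $g$, Proposition 4.3 lifts each cohom of coalgebras that happens to exist in $E$.

**Example 5.1.** Take $\mathcal M=\mathrm{Cat}$ and $E=C^{\mathrm{op}}$ for a monoidal category $C$. Then $g$ is an opmonoidal monad on $C$, and the coalgebras with terminal domain are its algebras. For objects $x$ and $z$, a cohom of $z$ by $x$ is an object $z^x$ with $C(y,z^x)\cong C(x\otimes y,z)$ naturally in $y$. Proposition 4.3 then gives the lifting of internal homs in [1] directly, without passing to a bicategory of modules.

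## References

[1] A. Bruguières, S. Lack and A. Virelizier, Hopf monads on monoidal categories, Advances in Mathematics **227** (2011), 745–800; arXiv:1003.1920.

[2] D. Chikhladze, S. Lack and R. Street, Hopf monoidal comonads, Theory and Applications of Categories **24** (2010), 554–563. Numbering follows arXiv:1002.1122.

[3] G. M. Kelly, Doctrinal adjunction, Lecture Notes in Mathematics **420** (Springer, Berlin, 1974), 257–280.

[4] P. T. Johnstone, Adjoint lifting theorems for categories of algebras, Bulletin of the London Mathematical Society **7** (1975), 294–297.

[5] B. Nikolić and R. Street, Comonadic base change for enriched categories, arXiv:1809.02356.

[6] R. Street, Wood fusion for magmal comonads, arXiv:2311.07088.

[7] R. Street and R. F. C. Walters, Yoneda structures on 2-categories, Journal of Algebra **50** (1978), 350–379.

[8] B. Day and R. Street, Monoidal bicategories and Hopf algebroids, Advances in Mathematics **129** (1997), 99–157.

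[9] R. Gordon, A. J. Power and R. Street, *Coherence for tricategories*, Memoirs of the American Mathematical Society **117**, no. 558, 1995.

[10] R. Street, The formal theory of monads, Journal of Pure and Applied Algebra **2** (1972), 149–168.
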